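\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Critical groups of random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution, at any finite set of primes, of the critical group of a random simplicial complex together with its pairing. The result holds in every dimension, from the moment the reduced Laplacian becomes invertible. In odd dimensions the law is the one known for random graphs. In even dimensions the prime $2$ obeys a different law.
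\end{abstract}

\maketitle

\section{Introduction}

The critical configurations of chip-firing on a graph represent the elements of a finite abelian group, the cokernel of the reduced Laplacian. Duval, Klivans and Martin~\cite{DKM} extended this \emph{critical group} to simplicial complexes. Guzm\'an and Klivans~\cite{GK} supplied the dynamics. For an invertible integer matrix $\LL$ and any $\MM$-matrix $\MM$, they defined a chip-firing model whose critical configurations represent $K(\LL)=\coker(\LL)$, as do its superstable configurations; see~\cite{BKOTX} for a duality between the two. The representatives vary with $\MM$, but the group does not. It is natural to ask what this group looks like for a typical complex.

For graphs the answer is known. The critical group carries a perfect symmetric pairing. It was conjectured in~\cite{CLP,CKLPW} that, for a random graph, a $p$-group with pairing $(G,\varphi)$ occurs as the Sylow $p$-subgroup with probability proportional to
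\[
\frac{1}{|G|\,|\Aut(G,\varphi)|}.
\]
For Erd\H{o}s--R\'enyi graphs of constant density, Wood~\cite{Wood} proved the resulting statement about groups, and Hodges~\cite{Hodges} proved the statement with pairings. Further results treat regular graphs~\cite{Mes}, bipartite graphs~\cite{FKSW,Singhal}, and graphs of density $c\log n/n$ with $c>1$~\cite{JLY}. In higher dimensions, limit laws have been studied for torsion in homology~\cite{KLNP,Hyper}, but we know of no earlier limit law for critical groups. The Laplacian of a $d$-dimensional complex on $n$ vertices is far from a matrix with independent entries. It has on the order of $n^d$ rows, each with only $O(n)$ non-zero entries, and every facet affects an entire block.

In this paper we find the law in every dimension, for the Linial--Meshulam complex and more generally for independent integer weights on the facets. The range of densities extends down to the exact threshold for $\LL$ to be invertible. If the facets are added one at a time, the law already holds at the first step at which $\LL$ is invertible.

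The answer depends on the parity of $d$. If $d$ or $p$ is odd, the law for graphs persists. If $d$ is even and $p=2$, the probability of a group of rank $r$ is multiplied by $2^{r-1}$. For example, the number of critical configurations is odd with limiting probability $0.4194\ldots$ in odd dimensions and $0.2097\ldots$ in even dimensions. Behind this is a parity constraint which holds for every complex of even dimension. M\'esz\'aros~\cite{Mes} found a related constraint, and the same group moments, for regular graphs of even degree. There the $2$-rank is always odd, whereas here both parities occur.

The outline of the proof is as follows. As in~\cite{Wood,Hodges}, we compute moments. We write them as Gauss sums over cochains with values in a finite group $W$ carrying a quadratic form. An entropy argument shows that the cochains which matter cluster around the self-dual subgroups of $W$. In even dimensions all of these subgroups contribute. In odd dimensions only those on which the form vanishes do. Each contributes $1$, up to an error controlled by the sparse vectors in the kernel of $\LL$.

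In Section~\ref{sec:general} we define the model and state the two main theorems. Section~\ref{sec:gauss} introduces the Gauss sums, and Section~\ref{sec:entropy} evaluates their expectations. In Section~\ref{sec:moments} we pass to moments and then to probabilities. Section~\ref{sec:sparse} rules out sparse kernel vectors and completes the proofs. Finally, Section~\ref{sec:cases} discusses special cases and an open question.

\section{Random Chip-Firing}\label{sec:general}

Fix $d\ge1$ and a finite non-empty set of primes $P$. A \emph{$P$-group} is a finite abelian group whose order has all of its prime factors in $P$. For an abelian torsion group $A$, let $A_P$ be the sum of its $p$-primary parts over $p\in P$, and let $r_p(A)$ be the dimension of $\{x\in A\mid px=0\}$ over $\mathbb{F}_p$. Limits are taken as $n\to\infty$. The positive constants $c,C$ may depend on $d$ and on the fixed groups under discussion.

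A \emph{facet} is a $(d+1)$-subset of $[n]$ and a \emph{ridge} is a $d$-subset, both oriented by increasing order. The ridges containing the vertex $1$ form the sink. The other $N=\binom{n-1}{d}$ ridges are the sites. For a facet $\sigma$, let $v_\sigma\in\Z^N$ be its boundary with the sink coordinates deleted. Given integer weights $\xi_\sigma$, set
\[
\LL=\sum_\sigma \xi_\sigma\, v_\sigma v_\sigma^{T},\qquad K(\LL)=\Z^N/\LL\Z^N .
\]
Weights in $\{0,1\}$ describe a complex with complete $(d-1)$-skeleton. Then $\LL$ is its reduced combinatorial Laplacian and $K(\LL)$ is its critical group~\cite{DKM}. Independent Bernoulli weights of mean $t$ give the \emph{Linial--Meshulam complex} $Y_d(n,t)$~\cite{LM,MW}.

If $\LL$ is invertible, then $K(\LL)$ has the perfect symmetric pairing $x^T\LL^{-1}y\in\Q/\Z$. To allow singular matrices we work with
\[
K^*=\{x\in(\Q/\Z)^N\mid \LL x=0\},\qquad \langle x,y\rangle=\tilde x^{T}\LL\tilde y\in\Q/\Z,
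\]
where $\tilde x,\tilde y$ are any rational lifts. For invertible $\LL$, multiplication by $\LL^{-1}$ identifies $K(\LL)$ with $K^*$ and preserves the pairings. For singular $\LL$, the group $K^*_P$ is infinite.

\begin{definition}
For a $P$-group $G$ with a perfect symmetric pairing $\varphi\colon G\times G\to\Q/\Z$, let
\[
\nu(G,\varphi)=\frac{1}{|G|\,|\Aut(G,\varphi)|}\prod_{p\in P}\prod_{i\ge1}\bigl(1-p^{1-2i}\bigr),
\]
and let
\[
\nu_d(G,\varphi)=
\begin{cases}
2^{\,r_2(G)-1}\,\nu(G,\varphi)&\text{if $d$ is even and $2\in P$,}\\
\nu(G,\varphi)&\text{otherwise.}
\end{cases}
\]
\end{definition}

By~\cite{CKLPW}, $\nu$ is a probability measure on isomorphism classes, and under it the expected number of surjections onto $\Z/p$ is $1$ for each $p\in P$. Hence $\nu_d$ is also a probability measure.

\begin{definition}
A random integer is \emph{$\alpha$-balanced} if, for each $p\in P$, it lies in each residue class modulo $p$ with probability at most $1-\alpha$.
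\end{definition}

\begin{theorem}\label{thm:main}
Let the weights be independent and $\alpha$-balanced, where $\alpha n-d\log n\to\infty$. Then for every $P$-group $G$ with a perfect symmetric pairing $\varphi$,
\begin{equation}\label{eq:law}
\Pr\bigl(\LL\text{ is invertible and }K(\LL)_P\cong(G,\varphi)\bigr)\longrightarrow\nu_d(G,\varphi).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:hit}
Add the facets to the complete $(d-1)$-skeleton in a uniformly random order, and stop as soon as $\LL$ is invertible. Then \eqref{eq:law} holds for the resulting complex.
\end{theorem}

Both proofs are phrased in terms of cochains. For an abelian group $B$, let $C(B)$ be the group of functions from ridges to $B$. Let $V(B)=B^N$ be the subgroup of functions vanishing on the sink. For $\sigma=\{w_0<\dots<w_d\}$ write
\[
\delta h(\sigma)=\sum_{j=0}^d(-1)^jh(\sigma\setminus w_j).
\]
Thus $\delta h(\sigma)=v_\sigma^Th$ for $h\in V(B)$.

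Given $h\in C(B)$ and a vertex $w$, define $h_w(\tau)=0$ if $w\in\tau$ and $h_w(\tau)=\pm\delta h(\tau\cup w)$ otherwise. The signs are chosen so that $\delta h_w=\delta h$ on the facets containing $w$. Since $\delta\delta=0$, it follows that $\delta h_w=\delta h$ everywhere. Taking $w=1$ shows that every cochain has the same coboundary as a unique element of $V(B)$.

For $f\in V(B)$, let
\[
s(f)=|\supp\delta f|,\qquad m(f)=\min\{|\supp h| : h\in C(B),\ \delta h=\delta f\}.
\]
The first inequality below is the coboundary expansion of the simplex~\cite{LM,MW}.

\begin{lemma}\label{lem:count}
We have $m(f)\,n/(d+1)\le s(f)\le m(f)\,n$. If $B$ is finite and $0<\rho\le1/(d+1)$, then at most $\exp(C\rho\log(1/\rho)\,n^d)$ elements $f\in V(B)$ have $s(f)\le\rho n^{d+1}$.
\end{lemma}

\begin{proof}
The average of $|\supp f_w|$ over $w$ is $(d+1)s(f)/n$, and a ridge lies in fewer than $n$ facets. This proves the inequalities. The count is therefore at most $\sum_{m\le(d+1)\rho n^d}\binom{n^d}{m}|B|^m$.
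\end{proof}

Call $f\in V(B)$ \emph{$\varepsilon$-sparse} if $s(f)\le\varepsilon n^{d+1}$. Let $S_\varepsilon(B)$ be the number of non-zero $\varepsilon$-sparse $f$ with $\LL f=0$.

\begin{definition}\label{def:generic}
A sequence of random weight systems, one for each $n$, is \emph{generic} if
\begin{itemize}
\item[(i)] the weights are independent, and all but $o(n^{d+1})$ of them are $\alpha$-balanced for some $\alpha$ with $\alpha n\to\infty$, and
\item[(ii)] for every $P$-group $B$ there is an $\varepsilon>0$ such that $\E S_\varepsilon(B)\to0$.
\end{itemize}
\end{definition}

The next three sections prove \eqref{eq:law} for all generic weights. We first record what is special about even dimensions.

\begin{proposition}\label{prop:parity}
If $d$ is even, then $r_2(K^*)\equiv N+\sum_\sigma\xi_\sigma\pmod 2$.
\end{proposition}

\begin{proof}
Work over $\mathbb{F}_2$, where $r_2(K^*)$ is the corank of $\LL$. Since $d$ is even, the constant cochain $1$ has coboundary $1$. So there is a $u\in V(\mathbb{F}_2)$ with $\delta u=1$, and for all $x$,
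\[
x^T\LL x=\sum_\sigma\xi_\sigma\,\delta x(\sigma)=x^T\LL u.
\]
The form $\LL$ is an orthogonal sum of its radical, some alternating non-degenerate planes, and some non-degenerate lines. The identity forces $u$ to have component $0$ in each plane and $1$ in each line. Hence the rank of $\LL$ has the parity of $u^T\LL u=\sum_\sigma\xi_\sigma$.
\end{proof}

\begin{example}
The boundary of the tetrahedron has $d=2$, $N=3$ and four facets. Its reduced Laplacian is the running example of~\cite{GK}:
\[
\LL=\begin{pmatrix*}[r]2&-1&1\\-1&2&-1\\1&-1&2\end{pmatrix*}.
\]
Here $K(\LL)\cong\Z/4$, generated by a class of self-pairing $3/4$. The $2$-rank is odd, as Proposition~\ref{prop:parity} requires.
\end{example}

\section{Gauss Sums}\label{sec:gauss}

In this section we define the quantities whose expectations will be computed. Write $\ee(x)=\exp(2\pi i x)$.

\begin{definition}
A \emph{quadratic module} is a $P$-group $W$ with a map $q\colon W\to\Q/\Z$ such that $q(kx)=k^2q(x)$ for $k\in\Z$, and such that
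\[
b(x,y)=q(x+y)-q(x)-q(y)
\]
is bilinear and non-degenerate. A subgroup $\Lambda$ is \emph{self-dual} if $\Lambda=\Lambda^\perp$. It is \emph{Lagrangian} if, in addition, $q$ vanishes on it. The module is \emph{metabolic} if it has a Lagrangian subgroup.
\end{definition}

Fix a metabolic module $W$ and let $g=|W|^{1/2}$. Every self-dual subgroup $\Lambda$ has order $g$, and $b$ identifies $W/\Lambda$ with the character group of $\Lambda$. Define
\[
Z_W=g^{-N}\sum_{h\in V(W)}\ee\Bigl(\sum_\sigma\xi_\sigma\,q(\delta h(\sigma))\Bigr).
\]
Sums of this kind are familiar as invariants of linking pairings, see e.g.~\cite{Deloup}.

\begin{lemma}\label{lem:coset}
A self-dual subgroup $\Lambda$ has exactly one coset $C_\Lambda=w+\Lambda$ on which $q$ is constant. The constant is $0$, and
\begin{equation}\label{eq:char}
q(\lambda)+b(w,\lambda)=0\quad\text{for all }\lambda\in\Lambda .
\end{equation}
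Moreover $2w\in\Lambda$, and $C_\Lambda=\Lambda$ if and only if $\Lambda$ is Lagrangian.
\end{lemma}

\begin{proof}
On $\Lambda$ the map $q$ is additive, and $2q(\lambda)=b(\lambda,\lambda)=0$. For any $x$, the map
\[
\lambda\mapsto q(x+\lambda)-q(x)=q(\lambda)+b(x,\lambda)
\]
is a character of $\Lambda$. It is trivial for exactly one coset $x\in w+\Lambda$. This gives everything except the value of the constant. Summing coset by coset gives $\sum_{x\in W}\ee(q(x))=g\,\ee(q(w))$. The same computation with a Lagrangian subgroup gives $g$. Hence $q(w)=0$.
\end{proof}

\begin{definition}
For odd $d$, a subgroup of $W$ is \emph{admissible} if it is Lagrangian. For even $d$, it is \emph{admissible} if it is self-dual.
\end{definition}

For every admissible $\Lambda$ there is an $h_\Lambda\in V(W)$ with $\delta h_\Lambda(\sigma)\in C_\Lambda$ for all $\sigma$. If $d$ is odd, take $h_\Lambda=0$. If $d$ is even, the constant cochain $w$ has coboundary $w$, and we take the corresponding element of $V(W)$.

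\begin{example}\label{ex:plane}
Let $W=(\Z/2)^2$ and $q(x,y)=xy/2$. Then $Z_W=2^{r_2(K^*)}$. The two coordinate axes are Lagrangian. The diagonal is self-dual but not Lagrangian, and its coset is $C_\Lambda=\{(1,0),(0,1)\}$. So there are two admissible subgroups for odd $d$ and three for even $d$.
\end{example}

\section{Entropy Maximization}\label{sec:entropy}

In this section we show that $\E Z_W$ counts admissible subgroups. The starting point is that these subgroups solve an extremal problem for the Shannon entropy $H$.

\begin{lemma}\label{lem:local}
Let $\mu_0,\dots,\mu_d$ be probability measures on $W$ such that $q$ is constant on the support of $\mu_0*\dots*\mu_d$. Then $H(\mu_i)+H(\mu_j)\le2\log g$ for $i\ne j$. If equality holds for all $i\neq j$, then the $\mu_j$ are uniform on cosets of a single self-dual subgroup $\Lambda$, and their convolution is uniform on $C_\Lambda$.
\end{lemma}

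\begin{proof}
Let $\Lambda_j$ be generated by the differences of elements of $\supp\mu_j$. The identity
\[
b(x,y)=q(z+x+y)-q(z+x)-q(z+y)+q(z)
\]
shows that $\Lambda_i\perp\Lambda_j$. Hence $H(\mu_i)+H(\mu_j)\le\log(|\Lambda_i||\Lambda_j|)\le2\log g$.

In the case of equality, $\mu_i$ and $\mu_j$ are uniform on cosets of $\Lambda_i$ and $\Lambda_j$. Then $q$ is constant on a coset of $\Lambda_i+\Lambda_j$. By the same identity this subgroup is orthogonal to itself, so its order is at most $g$. Since $|\Lambda_i||\Lambda_j|=g^2$, the subgroups $\Lambda_i$ and $\Lambda_j$ are equal and self-dual. Lemma~\ref{lem:coset} identifies the support of the convolution.
\end{proof}

Fix $\theta\in\{0,\frac12\}$. A facet $\sigma$ is \emph{bad} for a cochain $h$ if $q(\delta h(\sigma))\ne\theta$. We say that $h$ is \emph{$\varepsilon$-close} to $\Lambda$ if $\delta h(\sigma)\notin C_\Lambda$ for at most $\varepsilon n^{d+1}$ facets.

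The next proof makes neighboring values of a random cochain nearly independent by revealing a small part of it. This device is known as pinning or correlation rounding~\cite{Mon,RT}.

\begin{proposition}\label{prop:stability}
Fix $\varepsilon>0$ and a sequence $\gamma_n\to0$. Let $\mathcal H$ be the set of $h\in C(W)$ with at most $\gamma_nn^{d+1}$ bad facets. If $\theta=0$, remove from $\mathcal H$ the cochains which are $\varepsilon$-close to an admissible subgroup. Then there is a $\kappa>0$ such that $|\mathcal H|\le g^Ne^{-\kappa N}$ for all large $n$.
\end{proposition}

\begin{proof}
Suppose instead that $\log|\mathcal H|\ge N\log g-o(N)$ along a subsequence. Let $h$ be uniform in $\mathcal H$. Permutations of the vertices act on cochains by signed permutations of the coordinates. They preserve $\mathcal H$, because $q(-x)=q(x)$ and $-C_\Lambda=C_\Lambda$.

For $U\subseteq[n]$, let $\mathcal F_U$ be the $\sigma$-algebra generated by the values of $h$ on ridges meeting $U$. For a ridge $\tau$ disjoint from $U$, symmetry shows that
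\[
H_k=H(h(\tau)\mid\mathcal F_U)
\]
depends only on $k=|U|$. The sequence $H_k$ is non-increasing and lies in $[0,\log|W|]$. So we may fix $k\le\sqrt n$ with $H_k-H_{k+1}=o(1)$, and a set $U$ of size $k$. Subadditivity of entropy gives
\[
\log|\mathcal H|\le kn^{d-1}\log|W|+\binom nd H_k .
\]
Therefore $H_k\ge\log g-o(1)$.

Let $\sigma=\{w_0<\dots<w_d\}$ be disjoint from $U$. Put $X_j=(-1)^jh(\sigma\setminus w_j)$, and let $\mu_j$ be the conditional law of $X_j$ given $\mathcal F_U$. The distribution of the random tuple $(\mu_0,\dots,\mu_d)$ does not depend on $\sigma$. For $i\ne j$ the ridge $\sigma\setminus w_i$ contains $w_j$, so
\[
H\bigl(X_j\mid\mathcal F_U,(X_i)_{i\ne j}\bigr)\ge H(X_j\mid\mathcal F_{U\cup w_j})=H_{k+1}.
\]
By the chain rule,
\[
\sum_jH(X_j\mid\mathcal F_U)-H(X_0,\dots,X_d\mid\mathcal F_U)\le(d+1)(H_k-H_{k+1})=o(1).
\]
The left side is the expected relative entropy of the conditional joint law with respect to $\mu_0\otimes\dots\otimes\mu_d$. By Pinsker's inequality, the expected total variation distance between these two laws is $o(1)$. By symmetry, $\sigma$ is bad with probability $o(1)$. Thus
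\[
\E\,(\mu_0*\dots*\mu_d)\{x\mid q(x)\ne\theta\}=o(1),\qquad \E H(\mu_j)\ge\log g-o(1).
\]

The tuples lie in a compact space, so they converge in distribution along a further subsequence. The limit almost surely satisfies the hypothesis of Lemma~\ref{lem:local}, with constant value $\theta$. The bound on the expected entropies then forces equality in that lemma almost surely. Since $q$ vanishes on $C_\Lambda$, this is a contradiction if $\theta=\frac12$.

Now let $\theta=0$. Give a ridge $\tau$ disjoint from $U$ the \emph{label} $\Lambda$ if the conditional law of $h(\tau)$ is at total variation distance less than $1/4$ from the uniform law on a coset of $\Lambda$. Uniform laws on distinct cosets are at distance at least $1/2$, so a ridge has at most one label. We have shown that, with probability $1-o(1)$ uniformly in $\sigma$, all ridges of $\sigma$ have the same self-dual label $\Lambda$ and $\delta h(\sigma)\in C_\Lambda$.

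Any two ridges disjoint from $U$ are connected through at most $d$ facets disjoint from $U$. Let $\Lambda$ be the label of one fixed ridge. It follows that $\Pr(\delta h(\sigma)\in C_\Lambda)=1-o(1)$, uniformly over the facets disjoint from $U$. Only $o(n^{d+1})$ facets meet $U$. By Markov's inequality, $h$ is $\varepsilon$-close to $\Lambda$ with probability $1-o(1)$.

If $d$ is even, this contradicts the definition of $\mathcal H$. If $d$ is odd, take $d+2$ vertices outside $U$. With probability $1-o(1)$, the values of $\delta h$ on the $d+2$ facets they span all lie in $C_\Lambda=w+\Lambda$. The alternating sum of these values is $0$, and it lies in $w+\Lambda$ because $d+2$ is odd. Hence $\Lambda$ is Lagrangian, and we again have a contradiction.
\end{proof}

\begin{theorem}\label{thm:gauss}
For generic weights, $\E Z_W$ converges to the number of admissible subgroups of $W$. If $2\in P$, then also $\E\bigl[(-1)^{\sum_\sigma\xi_\sigma}Z_W\bigr]\to0$.
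\end{theorem}

\begin{proof}
By independence, the two expectations are the cases $\theta=0$ and $\theta=\frac12$ of
\begin{equation}\label{eq:expand}
g^{-N}\sum_{h\in V(W)}\prod_\sigma\E\,\ee\bigl(\xi_\sigma(q(\delta h(\sigma))-\theta)\bigr).
\end{equation}
Each product has modulus at most $1$. A non-zero value $y=q(x)-\theta$ has bounded order, divisible by some $p\in P$. If $\xi$ is $\alpha$-balanced and $\xi'$ is an independent copy, then $\xi\not\equiv\xi'\pmod p$ with probability at least $\alpha$. Hence
\[
|\E\,\ee(\xi y)|^2=\E\cos\bigl(2\pi(\xi-\xi')y\bigr)\le1-c\alpha .
\]
Choose $\gamma_n\to0$ so slowly that $\gamma_n\alpha n\to\infty$ and at most $\frac12\gamma_nn^{d+1}$ weights are unbalanced. The cochains with more than $\gamma_nn^{d+1}$ bad facets then contribute at most $g^N\exp(-c\alpha\gamma_nn^{d+1})=o(1)$ to \eqref{eq:expand}. For $\theta=\frac12$, Proposition~\ref{prop:stability} finishes the proof.

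Let $\theta=0$. For admissible $\Lambda$, let $\mathcal N_\Lambda$ be the set of $h\in V(W)$ which are $\varepsilon$-close to $\Lambda$. By Proposition~\ref{prop:stability}, the cochains outside these sets contribute $o(1)$. A cochain $h$ lies in $\mathcal N_\Lambda$ exactly when
\[
f=(h-h_\Lambda)\bmod\Lambda\ \in V(W/\Lambda)
\]
is $\varepsilon$-sparse. For $\Lambda\ne\Lambda'$, Lemma~\ref{lem:count} therefore gives
\[
|\mathcal N_\Lambda\cap\mathcal N_{\Lambda'}|\le\exp\bigl(C\varepsilon\log(1/\varepsilon)n^d\bigr)\,|\Lambda\cap\Lambda'|^N .
\]
Since $|\Lambda\cap\Lambda'|\le g/2$, this is $o(g^N)$ for small $\varepsilon$. So we may sum over each $\mathcal N_\Lambda$ separately.

The cochains with a given $f$ form a coset $h+V(\Lambda)$ of size $g^N$. By \eqref{eq:char}, for $u\in V(\Lambda)$ we have $q(\delta h+\delta u)=q(\delta h)+b(\delta f,\delta u)$ on every facet. Moreover,
\[
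\sum_\sigma\xi_\sigma\, b(\delta f(\sigma),\delta u(\sigma))=\sum_\tau b\bigl((\LL f)(\tau),u(\tau)\bigr).
\]
Thus the coset contributes $0$ to $Z_W$ if $\LL f\ne0$, and a number of modulus $1$ if $\LL f=0$. For $f=0$ it contributes exactly $1$. The total contribution of $\mathcal N_\Lambda$ to $\E Z_W$ therefore differs from $1$ by at most $\E S_\varepsilon(W/\Lambda)$. This tends to $0$ for small $\varepsilon$.
\end{proof}

\begin{example}
For the module of Example~\ref{ex:plane}, the theorem says that $\E\,2^{r_2(K^*)}$ tends to $2$ in odd dimensions and to $3$ in even dimensions.
\end{example}

\section{Moments}\label{sec:moments}

We now convert Theorem~\ref{thm:gauss} into a statement about $K^*$. Let $G$ be a $P$-group with a symmetric pairing $\varphi$, not necessarily perfect. Let $\Emb(G,\varphi)$ be the number of injective homomorphisms $G\to K^*$ which preserve the pairings. The expectations of these numbers are, in dual form, the moments used by Hodges~\cite{Hodges}.

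Put $z_p=2$ if $p=2\in P$ and $d$ is even, and $z_p=1$ in all other cases.

\begin{proposition}\label{prop:moments}
For generic weights, $\E\Emb(G,\varphi)\to z_2^{\,r_2(G)}/|G|$. If $z_2=2$, then also $\E\bigl[(-1)^{r_2(K^*)}\Emb(G,\varphi)\bigr]\to0$.
\end{proposition}

\begin{proof}
Write $G=\bigoplus_{i=1}^k\Z/a_i$ with generators $e_i$, and let $\widehat G=\bigoplus_i a_i^{-1}\Z/\Z$. The symmetric pairings $\psi$ on $G$ form a group of order $\prod_{i\le j}\gcd(a_i,a_j)$. Its characters are
\[
\chi_t(\psi)=\ee\Bigl(\sum_{i\le j}t_{ij}\,\psi(e_i,e_j)\Bigr),
\]
where $t$ is an upper triangular integer matrix with $0\le t_{ij}<\gcd(a_i,a_j)$.

Fix $t$. On the group of pairs $(x,y)$ with $x\in\bigoplus_ia_i^{-1}\Z$ and $y\in\Z^k$, put
\[
q(x,y)=x^Ty+x^Ttx\in\Q/\Z .
\]
The radical of the associated bilinear form consists of the pairs with $x\in\Z^k$ and $y+(t+t^T)x\in\bigoplus_ia_i\Z$, and $q$ vanishes on it. The quotient $W$ is a quadratic module of order $|G|^2$. The pairs $(0,y)$ form a Lagrangian copy of $G$, and $W/G=\widehat G$.

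An element $h\in V(W)$ is represented by vectors $x^i\in a_i^{-1}\Z^N$ and $y^i\in\Z^N$. It determines a homomorphism $F\colon G\to(\Q/\Z)^N$ with $F(e_i)=x^i$, and
\[
\sum_\sigma\xi_\sigma\, q(\delta h(\sigma))=\sum_i(y^i)^T\LL x^i+\sum_{i\le j}t_{ij}\,(x^i)^T\LL x^j .
\]
Summing first over the $y^i$ gives
\begin{equation}\label{eq:hom}
Z_W=\sum_{F\in\Hom(G,K^*)}\chi_t(\psi_F),\qquad\text{where }\psi_F(x,y)=\langle Fx,Fy\rangle .
\end{equation}

For a subgroup $D\le G$, the map $F$ vanishes on $D$ exactly when $h$ takes values in $D^\perp$. So the terms of \eqref{eq:hom} with $D\subseteq\ker F$ sum to $Z_{D^\perp/D}$. The module $D^\perp/D$ has the Lagrangian subgroup $G/D$. Its admissible subgroups correspond to the admissible subgroups of $W$ containing $D$. Theorem~\ref{thm:gauss} and M\"obius inversion over $D$ now give
\begin{equation}\label{eq:inj}
\E\sum_{F\text{ injective}}\chi_t(\psi_F)\longrightarrow\#\{\Lambda\text{ admissible}\mid\Lambda\cap G=0\}.
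\end{equation}

Such a $\Lambda$ maps isomorphically onto $\widehat G$. So it contains elements $\lambda_i=(e_i/a_i,\sum_js_{ij}e_j)$ with $s_{ij}\in\Z$. The equations $b(\lambda_i,\lambda_j)=0$ read
\begin{align*}
a_is_{ij}+a_js_{ji}+t_{ij}&\equiv0\pmod{a_ia_j}\qquad(i<j),\\
2a_is_{ii}+2t_{ii}&\equiv0\pmod{a_i^2}.
\end{align*}
The first gives $\gcd(a_i,a_j)\mid t_{ij}$. The second gives $a_i\mid t_{ii}$, by reducing modulo $a_i$ if $a_i$ is odd and modulo $2a_i$ if $a_i$ is even. Hence the limit in \eqref{eq:inj} is $0$ unless $t=0$.

For $t=0$ we have $W=\widehat G\times G$. The complements of $G$ are the graphs of homomorphisms $\widehat G\to G$, that is, of bilinear forms on $\widehat G$. A graph is Lagrangian when the form is alternating, and self-dual when the form is skew-symmetric. There are $\prod_{i<j}\gcd(a_i,a_j)$ alternating forms, and $2^{r_2(G)}$ times as many skew-symmetric forms. Fourier inversion over $t$ gives the first claim.

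If we insert the factor $(-1)^{\sum_\sigma\xi_\sigma}$, every limit above becomes $0$. The second claim then follows from Proposition~\ref{prop:parity}.
\end{proof}

When $z_2=2$, the unsigned group moments do not determine a distribution, see~\cite{Mes,FKSW}. The signed moments supply the missing information, and the inversion can be done directly.

\begin{theorem}\label{thm:generic}
The limit \eqref{eq:law} holds for all generic weights.
\end{theorem}

\begin{proof}
Fix $(G,\varphi)$ with $\varphi$ perfect. Every embedding $F\colon G\to K^*$ gives a decomposition $K^*=F(G)\oplus F(G)^\perp$. For $r=(r_p)_{p\in P}$, let $\rho_n(r)$ be the expected number of embeddings with $r_p(F(G)^\perp)=r_p$ for all $p\in P$. The case $r=0$ means that $F(G)=K^*_P$, so
\[
\rho_n(0)=|\Aut(G,\varphi)|\cdot\Pr\bigl(K^*_P\cong(G,\varphi)\bigr).
\]

For a prime $p$, write $[r]_j=\prod_{i=0}^{j-1}(p^r-p^i)$. Let $G'=\bigoplus_p(\Z/p)^{j_p}$. There are $\prod_p[r_p]_{j_p}$ injections $G'\to F(G)^\perp$. A choice of $F$ together with such an injection is the same as an embedding of $(G\oplus G',\varphi\oplus\psi)$, where $\psi$ is one of the $\prod_pp^{j_p(j_p+1)/2}$ symmetric pairings on $G'$. By Proposition~\ref{prop:moments},
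\begin{equation}\label{eq:rank}
\sum_r\rho_n(r)\prod_p[r_p]_{j_p}\longrightarrow\frac{z_2^{\,r_2(G)}}{|G|}\prod_pz_p^{\,j_p}p^{\binom{j_p}2}.
\end{equation}
If $z_2=2$, the same sum with the extra factor $(-1)^{r_2}$ tends to $0$.

We compare $\rho_n$ with an explicit measure. Let $D_r=\prod_{i=1}^r(p^i-1)$. Euler's identity and the relation $[r]_j=p^{\binom j2}D_r/D_{r-j}$ for $r\ge j$ give
\[
E_p(z):=\sum_{r\ge0}\frac{z^r}{D_r}=\prod_{i\ge1}(1+zp^{-i}),\qquad
\sum_{r\ge0}\frac{z^r[r]_j}{D_r}=z^jp^{\binom j2}E_p(z).
\]
Let $\pi_p(r)=z_p^r/(D_rE_p(z_p))$, and let $\pi$ be the product of these probability measures. The mean of $[r]_j$ under $\pi_p$ is $z_p^jp^{\binom j2}$. If $z_2=2$, the mean of $(-1)^r[r]_j$ under $\pi_2$ is $0$, because $E_2(-2)=0$.

Call $u(r)$ a \emph{test function} if it is a polynomial in the quantities $p^{r_p}$ and, when $z_2=2$, in $(-1)^{r_2}$. By \eqref{eq:rank} and its signed version,
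\begin{equation}\label{eq:test}
\sum_r\rho_n(r)u(r)\longrightarrow\frac{z_2^{\,r_2(G)}}{|G|}\sum_r\pi(r)u(r)
\end{equation}
for every test function. It remains to approximate the indicator of $r=0$.

If $z_p=1$, take
\[
u_p(r)=\prod_{i=1}^J\frac{1-p^{r-i}}{1-p^{-i}},\qquad
\epsilon_p(r)=Cp^{-J-\binom{J+1}2}[r]_{J+1}.
\]
If $z_p=2$, take
\[
u_2(r)=\frac{1+(-1)^r}2\prod_{i=1}^J\frac{1-2^{r-2i}}{1-2^{-2i}},\qquad
\epsilon_2(r)=C\,2^{-J(J+1)}[r]_J .
\]
The function $u_p$ agrees with $\mathbf 1_{r=0}$ for $r\le J$ in the first case and for $r\le2J$ in the second. For larger $r$, comparing factors gives $|u_p|\le\epsilon_p$, with $C$ independent of $J$. In both cases the mean of $\epsilon_p$ under $\pi_p$ tends to $0$ as $J\to\infty$. Since
\[
\Bigl|\prod_pu_p(r_p)-\mathbf 1_{r=0}\Bigr|\le\prod_p\bigl(1+\epsilon_p(r_p)\bigr)-1,
\]
and the right side is a test function, \eqref{eq:test} also holds for $u=\mathbf 1_{r=0}$. Finally, $1/E_p(1)=\prod_{i\ge1}(1-p^{1-2i})$ and $E_2(2)=2E_2(1)$. Substituting these values into $\pi(0)$ gives \eqref{eq:law}.
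\end{proof}

\section{Sparsity}\label{sec:sparse}

It remains to verify condition (ii) of Definition~\ref{def:generic}. This is where the threshold $d\log n$ enters. Fix a non-trivial $P$-group $B$ and let
\[
\alpha=\frac{d\log n+\omega}{n},\qquad|\omega|\le\log\log n,\qquad\beta=\alpha(1-\alpha).
\]
For non-zero $f\in V(B)$, let $Q(f)$ be the supremum of $\Pr(\LL f=y)$ over all $y\in B^N$ and all systems of independent $\alpha$-balanced weights. We bound $Q(f)$ using H\"older's inequality in the manner of Hal\'asz~\cite{Halasz}.

\begin{lemma}\label{lem:anti}
Let $s=s(f)$ and $0<\eta<1$. For large $n$,
\[
Q(f)\le\exp\Bigl(-\frac{(1-\eta)\beta s}{1+(d+1)|B|\,\beta s^{1/(d+1)}/\eta}\Bigr).
\]
\end{lemma}

\begin{proof}
Call a set of facets \emph{free} if it can be ordered so that each member contains a ridge lying in no earlier member. By the Loomis--Whitney inequality, any $t$ facets contain at least $t^{d/(d+1)}$ ridges in total. A maximal free subset covers all of these ridges, so it has at least $t^{d/(d+1)}/(d+1)$ members.

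Let $\ell=\lceil(\eta s)^{d/(d+1)}/(d+1)\rceil$. Remove free sets of size $\ell$ from $\supp\delta f$ until fewer than $\eta s$ facets remain. This produces disjoint free sets $I_1,\dots,I_k$ with
\begin{equation}\label{eq:kl}
k\ell\ge(1-\eta)s,\qquad k\le s/\ell\le(d+1)s^{1/(d+1)}/\eta .
\end{equation}

Let $\widehat B=\Hom(B,\Q/\Z)$ and let $u$ be uniform in $V(\widehat B)$. Let $y_\sigma\in\Q/\Z$ be the value of $\delta u(\sigma)$ at $\delta f(\sigma)$, and put $\phi_\sigma(y)=|\E\,\ee(\xi_\sigma y)|$. The law of $\delta u$ is unchanged if $u$ is taken uniform in $C(\widehat B)$. So the variables $y_\sigma$ within one free set are independent, and each is uniform on a non-trivial subgroup of order at most $a=|B|$. Fourier inversion and H\"older's inequality give
\begin{equation}\label{eq:holder}
\Pr(\LL f=y)\le\E_u\prod_\sigma\phi_\sigma(y_\sigma)\le\prod_{i=1}^k\prod_{\sigma\in I_i}\bigl(\E_u\,\phi_\sigma(y_\sigma)^k\bigr)^{1/k}.
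\end{equation}

Put $X=\frac12(1-\phi_\sigma(y_\sigma)^2)$, so that $\phi_\sigma(y_\sigma)\le e^{-X}$. The mean of $\phi_\sigma(y_\sigma)^2$ is the probability that two independent copies of $\xi_\sigma$ agree modulo the order of $\delta f(\sigma)$. As $\alpha\le\frac12$, this is at most $\alpha^2+(1-\alpha)^2$. Thus $\E X\ge\beta$. Scale $X$ down to a variable $X'$ of mean $\beta$. It is a function of a uniform variable with at most $a$ values, so $0\le X'\le a\beta$. By convexity and the inequality $1-e^{-x}\ge x/(1+x)$,
\[
\E_u\,\phi_\sigma(y_\sigma)^k\le\E e^{-kX'}\le1-\frac{1-e^{-ak\beta}}a\le\exp\Bigl(-\frac{k\beta}{1+ak\beta}\Bigr).
\]
Substitute this into \eqref{eq:holder} and use \eqref{eq:kl}.
\end{proof}

The following summation is a variant of the first moment estimate of Meshulam and Wallach~\cite{MW}.

\begin{proposition}\label{prop:sparse}
There is an $\varepsilon>0$, depending only on $B$ and $d$, such that for large $n$,
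\[
\sum_{m(f)=m}Q(f)\le\frac{(|B|e^{2-\omega})^m}{m!}\quad(1\le m\le\sqrt n),
\qquad
\sum_{\substack{f\ \varepsilon\text{-sparse}\\ m(f)>\sqrt n}}Q(f)\le e^{-\sqrt n}.
\]
\end{proposition}

\begin{proof}
Write $m=m(f)$ and $s=s(f)=\rho n^{d+1}$, and let $\rho_0=(\log n)^{-5(d+1)}$.

First suppose that $\rho_0\le\rho\le\varepsilon$. Lemma~\ref{lem:anti} with $\eta=\frac12$ gives
\[
Q(f)\le\exp\bigl(-c\rho n^d\min\{\log n,\rho^{-1/(d+1)}\}\bigr).
\]
For small $\varepsilon$ and large $n$, the minimum exceeds any prescribed multiple of $\log(1/\rho)$. By Lemma~\ref{lem:count}, these $f$ contribute at most $n^{d+1}\exp(-\rho_0n^d)=o(e^{-\sqrt n})$ in total.

From now on let $\rho<\rho_0$. This includes all $f$ with $m\le\sqrt n$. Now $\beta s^{1/(d+1)}=O((\log n)^{-4})$, and Lemma~\ref{lem:anti} with $\eta=(\log n)^{-2}$ gives
\begin{equation}\label{eq:sharp}
Q(f)\le\exp\bigl(-(d\log n+\omega-1)\,s/n\bigr).
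\end{equation}
Choose a cochain with coboundary $\delta f$ whose support $\Gamma$ has size $m$. A facet containing exactly one member of $\Gamma$ lies in $\supp\delta f$.

Let $m\le\sqrt n$. Two ridges share at most one facet, so $s\ge m(n-d-m)$. Then \eqref{eq:sharp} gives $Q(f)\le(n^{-d}e^{2-\omega})^m$. There are at most $(|B|n^d)^m/m!$ such $f$, which proves the first claim.

Let $m>\sqrt n$. Fix $\kappa>0$ with $(d-\frac13)(1-2d\kappa)\ge d-\frac12$. Call a $(d-1)$-subset of $[n]$ \emph{heavy} if it lies in more than $\kappa n$ members of $\Gamma$. There are at most $dm/(\kappa n)$ heavy sets, and at most $dm/\kappa$ ridges contain one. So the heavy sets, and the members of $\Gamma$ containing them, can be chosen in $e^{O(m)}$ ways.

Let $\ell$ be the number of remaining members of $\Gamma$. They can be chosen in at most
\[
n^{d\ell}/\ell!\le e^m(n^d/m)^\ell\le e^mn^{(d-1/2)\ell}
\]
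ways. Including the values of the cochain, at most $e^{O(m)}n^{(d-1/2)\ell}$ elements $f$ have given $m$ and $\ell$. Each of the $\ell$ remaining ridges shares a facet with at most $d\kappa n$ other members of $\Gamma$. Hence $s\ge(1-2d\kappa)\ell n$. Also $s\ge mn/(d+1)$, so \eqref{eq:sharp} yields
\[
Q(f)\le n^{-(d-1/6)s/n}\le n^{-(d-1/2)\ell}\,n^{-m/(6d+6)} .
\]
The total is at most $\sum_{m>\sqrt n}(m+1)e^{O(m)}n^{-m/(6d+6)}=o(e^{-\sqrt n})$.
\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Balanced weights remain balanced when $\alpha$ is decreased. So we may assume that $\omega\to\infty$ and $\omega\le\log\log n$. By Proposition~\ref{prop:sparse},
\[
\E S_\varepsilon(B)\le\exp(|B|e^{2-\omega})-1+e^{-\sqrt n}\to0 .
\]
The weights are therefore generic, and Theorem~\ref{thm:generic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
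Give the facets independent uniform arrival times in $[0,1]$. Let $Y_t$ be the set of facets present at time $t$, with reduced Laplacian $\LL_t$. Let $T$ be the first time at which every ridge lies in a facet. The indicator of an uncovered ridge corresponds to a non-zero element of $V(\Z)$ in the kernel, so $\LL_t$ is singular for $t<T$. It suffices to prove \eqref{eq:law} for $\LL_T$. Indeed, $\nu_d$ has total mass $1$, so it then follows that $\LL_T$ is invertible with probability tending to $1$.

For $\omega>0$, let $\alpha_\pm=(d\log n\pm\omega)/n$ and let $\mathcal E$ be the event $\alpha_-<T\le\alpha_+$. Take $\varepsilon$ from Proposition~\ref{prop:sparse}, and define $S_\varepsilon(B)$ using $\LL_T$. We first show that, for fixed $\omega$,
\begin{equation}\label{eq:window}
\E[S_\varepsilon(B)\mathbf 1_{\mathcal E}]\to0 .
\end{equation}

Define $Q(f)$ using $\alpha_-$. The vector $\LL_tf$ changes only when a facet $\sigma\in\supp\delta f$ arrives. Given that $\sigma$ arrives at a time $t\in[\alpha_-,\alpha_+]$, the probability that $\LL_tf=0$ is
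\[
\Pr\bigl(\LL_tf=-v_\sigma\,\delta f(\sigma)\mid\sigma\notin Y_t\bigr)\le2Q(f).
\]
Since $s(f)\le m(f)n$, it follows that
\[
\Pr(\mathcal E,\ \LL_Tf=0)\le(1+4\omega\, m(f))\,Q(f).
\]
By Proposition~\ref{prop:sparse} and dominated convergence, we need only treat each fixed value $m=m(f)$.

Let $\Gamma$ be a support of size $m$ as before, and let $R$ be its set of vertices. Let $A$ be the set of facets containing a member of $\Gamma$. It consists of $O(1)$ facets inside $R$, and of $m$ facets through each vertex $w\notin R$. If $\LL_Tf=0$, then
\[
\sum_{\sigma\in Y_T}\delta u(\sigma)\,\delta f(\sigma)=0
\]
for all $u\in V(\Z)$, and hence for all $u\in C(\Z)$. It follows that no $w\notin R$ lies in exactly one facet of $J=Y_T\cap A$. For otherwise we could take $u$ to be the indicator of a ridge of that facet through $w$. Also $J\ne\emptyset$, by the definition of $T$.

The event $\mathcal E$ occurs together with a given value of $J$ with probability at most
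\[
\alpha_+^{|J|}(1-\alpha_-)^{|A|-|J|}\le(2\alpha_+)^{|J|}(1-\alpha_-)^{|A|}=(2\alpha_+)^{|J|}\,O(n^{-dm}).
\]
The sum of $(2\alpha_+)^{|J|}$ over the possible $J$ is at most
\[
(1+O(\alpha_+))(1+O(\alpha_+^2))^n-1=o(1).
\]
There are $O(n^{dm})$ choices of $f$, so \eqref{eq:window} follows.

There are countably many groups $B$. So we may let $\omega\to\infty$, with $\omega\le\log\log n$, so slowly that \eqref{eq:window} still holds for each of them. The first two moments of the number of uncovered ridges give $\Pr(\mathcal E)\to1$, see~\cite{LM,MW}.

We now condition so as to recover independence. Reveal all arrival times which lie in $(\omega/n,\alpha_+]$. Let $I$ be the set of ridges covered by no facet arriving in $(\omega/n,\alpha_-]$. Reveal also the times of all facets containing a ridge of $I$. A given ridge lies in $I$ with probability $o(1)$, so the expected number of revealed facets is $o(n^{d+1})$.

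The revealed data determine $\max(T,\alpha_-)$. Hence they determine whether $\mathcal E$ holds, and on $\mathcal E$ they determine $T$. Given these data, the other arrival times are independent and uniform on $[0,\omega/n]\cup(\alpha_+,1]$. On $\mathcal E$, the weights of $Y_T$ are therefore conditionally independent, and the unrevealed ones are $(\omega/n)$-balanced.

Realize the processes for all $n$ on one probability space. Every subsequence has a further subsequence along which, almost surely, $\mathcal E$ eventually holds, the proportion of revealed facets tends to $0$, and the conditional expectation of $S_\varepsilon(B)$ tends to $0$ for every $B$. Along it the conditional laws are almost surely generic. Theorem~\ref{thm:generic} and bounded convergence give \eqref{eq:law}.
\end{proof}

\section{Special Cases}\label{sec:cases}

We close by specializing to graphs and to the Linial--Meshulam complex.

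\subsection{Graphs}
For $d=1$ the ridges are vertices and $\LL$ is a reduced graph Laplacian. Theorem~\ref{thm:main} then contains the distributional results of~\cite{Wood,Hodges} for Erd\H{o}s--R\'enyi graphs, with a different proof. It extends them to edge probability $(\log n+\omega)/n$ for any $\omega\to\infty$, provided the complementary probability is also of this form. Theorem~\ref{thm:hit} shows that the same law holds at the moment the random graph process becomes connected.

\subsection{Linial--Meshulam complexes}
Theorem~\ref{thm:main} applies to $Y_d(n,t)$ whenever
\begin{equation}\label{eq:range}
n\min(t,1-t)-d\log n\to\infty .
\end{equation}
The lower bound on $t$ cannot be weakened. If $nt-d\log n$ stays bounded above, then with probability bounded away from zero some ridge is uncovered and $\LL$ is singular.

By~\cite{GK}, a pair $(\LL,\MM)$ has exactly $|K(\LL)|$ critical configurations and equally many superstable ones. Taking $G$ trivial gives the following.

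\begin{corollary}
Let $\LL$ be the reduced Laplacian of $Y_d(n,t)$ in the range \eqref{eq:range}, or of the stopped complex of Theorem~\ref{thm:hit}. For any choice of $\MM$, the probability that the number of critical configurations of $(\LL,\MM)$ is prime to $p$ tends to
\[
\frac12\prod_{i\ge1}(1-2^{1-2i})\quad\text{if $p=2$ and $d$ is even},\qquad
\prod_{i\ge1}(1-p^{1-2i})\quad\text{otherwise}.
\]
\end{corollary}

Our theorems concern finitely many primes at a time. Summing $\nu_d$ over cyclic groups and letting $P$ grow shows that the probability of a finite cyclic critical group is asymptotically at most $\prod_{i\ge1}\zeta(2i+1)^{-1}=0.7935\ldots$ for odd $d$. For even $d$ it is asymptotically at most three quarters of this, $0.5951\ldots$. Matching lower bounds would require control of primes that grow with $n$, which the argument here does not provide.

\begin{question}
For $d\ge2$, are these two constants the limiting probabilities that the critical group of $Y_d(n,\frac12)$ is cyclic?
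\end{question}

\end{document}
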